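\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Cotton-parallel manifolds]
{Cotton-parallel manifolds of any dimension and order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $\nabla^kC=0$ for the Cotton tensor is studied in every dimension $n\geq3$ and for every $k\geq1$. Riemannian solutions have $C=0$. Lorentzian solutions with $C\neq0$ are shown to be, locally, exactly the metrics obtained by adding an explicit cubic term to certain Brinkmann waves with harmonic curvature. None of them is compact, whereas compact examples exist in every higher index when $n\geq6$.
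\end{abstract}

\maketitle

\section*{Introduction}

Let $(M,g)$ be a connected pseudo-Riemannian manifold of dimension $n\geq 3$, with curvature tensor $R$, Ricci tensor $\rho$ and scalar curvature $\tau$. Its \emph{Cotton tensor} is $C_{ijk}=\nabla_iS_{jk}-\nabla_jS_{ik}$, where $S=\rho-\frac{\tau}{2(n-1)}g$. For $n=3$ it is the obstruction to local conformal flatness, and for $n\geq4$ it is a multiple of the divergence of the Weyl tensor $W$. The metric has \emph{harmonic curvature} if $\rho$ is a Codazzi tensor or, equivalently, if $C=0$ and $\tau$ is constant (see \cite[Chapter 16]{Besse}).

Manifolds with $\nabla W=0$ were classified locally by Derdzinski and Roter \cite{DR}. The three-dimensional counterpart of that problem was solved by Calvi\~no-Louzao, Garc\'{\i}a-R\'{\i}o, Seoane-Bascoy and V\'azquez-Lorenzo \cite{CGSV}. They proved that a three-dimensional metric with $\nabla C=0$ and $C\neq0$ is, locally and up to sign,
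\begin{equation}\label{eq:old}
2\,du\,dv+dx^2+\bigl(x^3+\mathfrak a(u)x\bigr)du^2 .
\end{equation}
Terek \cite{Terek} deduced that such a three-manifold cannot be compact. Both proofs rely on the dimension being three, where $\rho$ determines the curvature and $C$ can be viewed as a self-adjoint operator.

Equations of higher order have been studied mainly for the full curvature tensor. In the Riemannian case $\nabla^kR=0$ implies $\nabla R=0$ \cite{NO,Tanno}. Senovilla \cite{Senovilla} showed that Lorentzian manifolds with $\nabla^2R=0$ and $\nabla R\neq0$ locally have a parallel null vector field. These manifolds were classified in \cite{AG,BSS}, and those with $\nabla^3R=0$ in \cite{Galaev}. The equation $\nabla^kC=0$ follows from each of $\nabla^{k+1}R=0$, $\nabla^{k+1}\rho=0$ and (for $n\geq4$) $\nabla^{k+1}W=0$. It is much weaker, since it only involves a divergence of the curvature.

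Our main result removes from the theorem of \cite{CGSV} the restrictions on both the dimension and the order. No completeness, analyticity or genericity is assumed.

\begin{theorem}\label{th:main}
Let $(M,g)$ be a Riemannian or Lorentzian manifold of dimension $n\geq3$ and let $k\geq1$. Then $\nabla^kC=0$ and $C\not\equiv0$ if and only if $g$ is Lorentzian and every point has a neighborhood in which
\begin{equation}\label{eq:main}
g=g_0+\bigl(p_1(u)x_1^3+\dots+p_r(u)x_r^3\bigr)du^2 .
\end{equation}
Here $r\geq1$, the $p_a$ are linearly independent real polynomials of degree less than $k$, and $g_0$ is a metric with harmonic curvature, on an open subset of a product $\bar M\times\R^r$, of the form
\begin{equation}\label{eq:g0}
g_0=\bar g+dx_1^2+\dots+dx_r^2+f\,du^2,
\end{equation}
where $(\bar M,\bar g)$ is Lorentzian, $u$ is a function on $\bar M$ whose gradient $V$ is a non-zero parallel null vector field, and $Vf=0$. In this case $\tau$ is constant and
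\begin{equation}\label{eq:Cotton}
C=3\sum_{a=1}^r p_a(u)\,(du\wedge dx_a)\otimes du .
\end{equation}
\end{theorem}

For $k=1$ this says that, in any dimension, a Lorentzian metric with non-zero parallel Cotton tensor is locally $g_0+x^3du^2$, after rescaling $u$ and changing the sign of $x$ if necessary. For $n\leq4$ the metrics $g_0$ can be listed explicitly (Remark \ref{re:low}). In general the reduction to harmonic curvature cannot be avoided, because every Riemannian manifold with harmonic curvature occurs as a factor of a solution (Remark \ref{re:high}). In higher index we do not obtain a normal form, but we show that all solutions with $C\not\equiv0$ are locally Walker manifolds (Remark \ref{re:Walker}).

As an application we extend the theorem of \cite{Terek} to all $n$ and $k$, and show that the hypothesis on the signature is needed.

\begin{theorem}\label{th:compact}
\begin{enumerate}
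\item[(i)] A compact Lorentzian manifold of dimension $n\geq3$ with $\nabla^kC=0$ for some $k\geq1$ has $C=0$.
\item[(ii)] If $p,q\geq2$ and $p+q\geq6$, there is a compact manifold of signature $(p,q)$ with $\nabla C=0$ and $C\neq0$.
\end{enumerate}
\end{theorem}

Up to the sign of the metric, this decides the existence of compact examples in all signatures except $(2,2)$ and $(2,3)$, which we leave open.

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

We write $\langle\cdot,\cdot\rangle$ for $g$, and use the conventions $R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. Lorentzian metrics have signature $(-+\dots+)$. It is convenient to use, besides $C$, the divergence of the curvature
\[
K(\xi,\eta,\zeta)=(\nabla_\xi\rho)(\eta,\zeta)-(\nabla_\eta\rho)(\xi,\zeta)=\tr\{\chi\mapsto(\nabla_\chi R)(\xi,\eta)\zeta\}.
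\]
Its cyclic sum vanishes, its trace in the last two arguments is $\frac12d\tau$, and
\begin{equation}\label{eq:CK}
C(\xi,\eta,\zeta)=K(\xi,\eta,\zeta)-\tfrac1{2(n-1)}\bigl(d\tau(\xi)\langle\eta,\zeta\rangle-d\tau(\eta)\langle\xi,\zeta\rangle\bigr).
\end{equation}
Thus $C$ is a linear function of $K$. There are two situations in which, conversely, $d\tau$ and $K$ are images of $C$ under parallel bundle maps:
\begin{enumerate}
\item[(a)] $TM$ is the orthogonal sum of two non-zero parallel distributions;
\item[(b)] there is a non-zero parallel vector field $V$.
\end{enumerate}
In case (a) take $\xi$ in one summand and trace \eqref{eq:CK} over $\eta,\zeta$ in the other. In case (b) take $\eta=V$. In both cases the term involving $K$ vanishes.

All bundles below are parallel subquotients of tensor bundles. We call a section $\sigma$ \emph{polynomial} if $\nabla^k\sigma=0$ for some $k$. Polynomial sections are stable under sums, tensor products, $\nabla$ and parallel bundle maps. A polynomial section which vanishes on an open set vanishes everywhere, by descending induction on its derivatives. Along a geodesic $\gamma$, in a parallel frame, it is given by the finite sum
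\begin{equation}\label{eq:Taylor}
\sigma(\gamma(t))=\sum_j\frac{t^j}{j!}\,(\nabla^j\sigma)_{\gamma(0)}(\dot\gamma,\dots,\dot\gamma).
\end{equation}

The first lemma holds in any signature and settles the Riemannian case. The homothety in its proof is the classical device used for $\nabla^kR=0$ (see \cite{Tanno,Senovilla}).

\begin{lemma}\label{le:null}
Let $(M,g)$ be a simply connected pseudo-Riemannian manifold and let $T$ be either $K$ or, if $n\geq3$, $C$. Suppose that $P=\nabla^dT$ is parallel and non-zero for some $d\geq0$, and let $\mathfrak g\subset\mathfrak{so}(T_oM)$ be the annihilator of $P$ at a point $o$. Then $\mathfrak g$ preserves a non-zero totally null subspace. In particular, on a Riemannian manifold $T$ is polynomial only if it vanishes.
\end{lemma}

\begin{proof}
Since $\mathfrak g$ contains the holonomy algebra, $\mathfrak g$-invariant tensors and subspaces extend to parallel ones. Suppose that the conclusion fails. Then every invariant subspace $F$ is non-degenerate, because $F\cap F^\perp$ is invariant and totally null. So $T_oM$ is a semisimple $\mathfrak g$-module. By Chevalley's theorem, tensor products of finite-dimensional semisimple modules of a real Lie algebra are semisimple \cite[Ch.~I, \S6, no.~5]{Bourbaki}. Hence all tensor modules are semisimple.

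If $T=C$ and $T_oM$ is reducible, then by (a) the tensors $\nabla^dC$ and $\nabla^dK$ are images of each other under parallel $\mathfrak g$-equivariant maps. So $\nabla^dK$ is parallel, non-zero and annihilated by $\mathfrak g$, which is all that we use about $P$. We may therefore assume that $T=K$ or that $T_oM$ is irreducible.

Suppose that $d=0$. Let $A$ be an invariant element of $\mathcal T=\Lambda^2T_o^*M\otimes T_o^*M$, extended to a parallel field. The Ricci identity gives
\[
R_{abi}{}^mA_{mjl}+R_{abj}{}^mA_{iml}+R_{abl}{}^mA_{ijm}=0 .
\]
Contract $a$ with $i$ and $b$ with $j$. The first two terms vanish because $\rho$ is symmetric, so $R^{ij}{}_l{}^mA_{ijm}=0$. Taking the divergence in $l$ we get $\langle K,A\rangle=0$. In the irreducible case the trace of $A$ is an invariant covector, hence zero, and then also $\langle C,A\rangle=0$ by \eqref{eq:CK}. So $P$ is orthogonal to the space $\mathcal T^{\mathfrak g}$ of invariants. Being invariant, it is also orthogonal to $\mathfrak g\mathcal T$. Since $\mathcal T=\mathcal T^{\mathfrak g}\oplus\mathfrak g\mathcal T$, we get $P=0$, a contradiction.

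Suppose that $d\geq1$. View $P$ as the equivariant map $\xi\mapsto\nabla_\xi\nabla^{d-1}T$, and let $\Pi$ be the orthogonal projection onto $(\ker P)^\perp$. By semisimplicity there is an equivariant map $L$ with $L\circ P=\Pi$. The vector field $Z=L(\nabla^{d-1}T)$ satisfies $\nabla Z=\Pi$. Since $\mathcal L_Zg$ is parallel, $Z$ is affine, and so it preserves $\rho$ and $K$. In the irreducible case $\Pi=\Id$, so $Z$ is homothetic and preserves $C$ too. Therefore
\[
0=(\mathcal L_ZP)(\xi_1,\dots,\xi_{d+3})=\sum_iP(\xi_1,\dots,\Pi\xi_i,\dots,\xi_{d+3}).
\]
Taking $\xi_1$ in the image of $\Pi$, and each other $\xi_i$ in its image or its kernel, we again obtain $P=0$.
\end{proof}

The next lemma is the main tool for $k\geq2$.

\begin{lemma}\label{le:Jacobi}
Let $\phi$ be a polynomial function on a Lorentzian manifold. Along every timelike geodesic $\gamma$,
\[
R\bigl((\nabla_{\dot\gamma})^j\grad\phi,\dot\gamma\bigr)\dot\gamma=0\qquad\text{for all } j\geq0 .
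\]
In particular $R(\cdot,\cdot)\grad\phi=0$, and $R(\nabla_\xi\grad\phi,\xi)\xi=0$ for all vectors $\xi$.
\end{lemma}

\begin{proof}
Fix a parameter value $s$, and let $J_s$ be the Jacobi field with $J_s(s)=0$ and $J_s'(s)=\grad\phi(\gamma(s))$. We claim that the components of $J_s(t)$ in a parallel frame are polynomials in $t$. Let $Y$ be parallel along $\gamma$. For a given $t$, let $\gamma_\epsilon$ be the geodesic with $\gamma_\epsilon(t)=\gamma(t)$ and $\dot\gamma_\epsilon(t)=\dot\gamma(t)+\epsilon Y(t)$. Its variation field $I$ satisfies $I(t)=0$ and $I'(t)=Y(t)$. The Wronskian $\langle J_s',I\rangle-\langle J_s,I'\rangle$ is constant, so by \eqref{eq:Taylor}
\begin{align*}
-\langle J_s(t),Y(t)\rangle&=d\phi(I(s))\\
&=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\sum_j\frac{(s-t)^j}{j!}(\nabla^j\phi)_{\gamma(t)}(\dot\gamma+\epsilon Y,\dots,\dot\gamma+\epsilon Y).
\end{align*}
Each $\nabla^j\phi$ is polynomial, and the claim follows.

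Identify $\dot\gamma^\perp$ with a Euclidean space by parallel transport. The Jacobi equation becomes $J''+\mathcal R(t)J=0$, with $\mathcal R(t)$ symmetric. Let $F=\bigcap_t\ker\mathcal R(t)$. Then $F^\perp$ is invariant under all $\mathcal R(t)$. Let $\mathcal J$ be the space of polynomial solutions with values in $F^\perp$. Its non-zero elements have degree at least one, since constant solutions lie in $F$. If two elements have degrees $d_1\neq d_2$ and leading coefficients $v_1,v_2$, the coefficient of $t^{d_1+d_2-1}$ in their Wronskian is $(d_1-d_2)\langle v_1,v_2\rangle$. Hence $v_1\perp v_2$.

It follows that a basis of $\mathcal J$ adapted to the filtration by degree has linearly independent leading coefficients. The exterior product of this basis is thus a non-zero polynomial. So, for all but finitely many $s$, no non-zero element of $\mathcal J$ vanishes at $s$. The $F^\perp$-component of $J_s$ lies in $\mathcal J$ and vanishes at $s$. Therefore $\grad\phi(\gamma(s))\in F\oplus\R\dot\gamma$ for all but finitely many $s$, and by continuity for all $s$. The same then holds for its derivatives along $\gamma$, which is the first assertion.

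For $j=0,1$ the resulting identities are polynomial in $\xi=\dot\gamma$, so they hold for all $\xi$. Finally, if a vector $Z$ satisfies $R(Z,\xi)\xi=0$ for all $\xi$, then $\langle R(Z,\cdot)\cdot,\cdot\rangle$ is totally skew-symmetric, and it vanishes by the first Bianchi identity.
\end{proof}

We call a simply connected manifold \emph{totally indecomposable} if it has no non-degenerate parallel distribution other than $0$ and $TM$, and its holonomy algebra does not decrease on passing to a connected open subset. This property is inherited by simply connected open subsets, and they have the same parallel sections and subbundles as $M$.

\begin{lemma}\label{le:vector}
Let $(M,g)$ be a totally indecomposable Lorentzian manifold on which $K$ or (if $n\geq3$) $C$ is polynomial and non-zero. Then $n\geq3$ and there is a non-zero parallel null vector field.
\end{lemma}

\begin{proof}
If $n=2$, then $\tau$ is polynomial and Lemma \ref{le:Jacobi} gives $\tau\,d\tau=0$. So $\tau$ is constant and $K=0$, which is excluded.

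Let $n\geq3$, and let $P$ be the last non-zero derivative of the given tensor. By Lemma \ref{le:null} its annihilator $\mathfrak g$ preserves a null line $\R V$. It suffices to show that $\mathfrak gV=0$. Otherwise $AV=V$ for some $A\in\mathfrak g$. Since $A$ is skew-adjoint, there is a null vector $U$ with $AU=-U$ and $\langle U,V\rangle=1$. Write $A=A_0+A_1$, where $A_0$ acts in the plane spanned by $U,V$ and $A_1$ in its orthogonal complement. On tensors these are commuting semisimple operators, with real and imaginary eigenvalues respectively. Hence $A_0P=0$, that is, $A_0\in\mathfrak g$.

By indecomposability $\mathfrak g$ does not preserve this plane. Splitting $\mathfrak g$ into eigenspaces of $\operatorname{ad}A_0$, we find a null rotation $V\wedge X\in\mathfrak g$, with $X\neq0$ orthogonal to $U$ and $V$. Now $A_0$, $V\wedge X$ and $U\wedge X$ span a copy of $\mathfrak{sl}(2,\R)$, for which $P$ is a highest weight vector of weight zero in a finite-dimensional module. Thus $U\wedge X\in\mathfrak g$. This is impossible, as $U\wedge X$ does not preserve $\R V$.
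\end{proof}

We now consider a Lorentzian manifold with a parallel null vector field $V\neq0$. Put $\theta=\langle V,\cdot\rangle$, and write $\theta=du$ if $M$ is simply connected. From now on $U$ denotes a vector field with $\theta(U)=1$. The \emph{screen bundle} $\Sigma=V^\perp/\R V$ inherits a positive definite metric and a metric connection. The tensors $R$, $\rho$, $K$ and their covariant derivatives vanish when any argument is $V$, so they can be evaluated on elements of $\Sigma$. If $e\in\Sigma$ is represented by $E\in V^\perp$, we write $\theta\wedge e$ for $\theta\wedge\langle E,\cdot\rangle$.

\begin{lemma}\label{le:flat}
Let $E$ be a section of $V^\perp$ which represents a parallel section of $\Sigma$, and put $\omega(\xi)=\langle R(\xi,U)E,U\rangle$. Then $\rho(\cdot,E)=0$, $K(\cdot,\cdot,E)=0$, the form $\nabla_V\omega$ vanishes on $V^\perp$, and
\[
K(U,E,U)=\dv\omega+\omega(\nabla_VU).
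\]
\end{lemma}

\begin{proof}
We have $\nabla E=\alpha\otimes V$ for some one-form $\alpha$, so $\langle R(\xi,\eta)E,\zeta\rangle=d\alpha(\xi,\eta)\theta(\zeta)$. The first Bianchi identity gives $d\alpha\wedge\theta=0$. Hence $d\alpha=\omega\wedge\theta$, and clearly $\omega(U)=\omega(V)=0$. It follows that $\rho(\eta,E)=d\alpha(V,\eta)=0$. Differentiating gives $(\nabla_\xi\rho)(\eta,E)=0$, so $K(\cdot,\cdot,E)=0$. From $\nabla_VR=0$ we get $\nabla_V\omega\wedge\theta=0$. Finally, taking the divergence in $\zeta$ of $\langle R(E,\xi)\eta,\zeta\rangle=\theta(\xi)(\omega\wedge\theta)(\eta,\zeta)$ gives
\[
K(E,\xi,\eta)=\theta(\xi)\bigl((\nabla_V\omega)(\eta)-\theta(\eta)\dv\omega\bigr).
\]
Put $\xi=\eta=U$ and use $\omega(U)=0$.
\end{proof}

In the next four lemmas $M$ is assumed to be totally indecomposable. Write
\[
\Sigma=\Sigma_0\oplus\Sigma_1\oplus\dots\oplus\Sigma_l
\]
as an orthogonal sum of parallel subbundles, where $\Sigma_0$ is spanned by all parallel sections and the other summands are irreducible. We need the following consequence of the holonomy splitting of B\'erard-Bergery and Ikemakhen \cite{BI}, and include its short proof.

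\begin{lemma}\label{le:Schur}
One has $R(\Sigma_i,\Sigma_j)=0$ for $i\neq j$. Every parallel endomorphism of $\Sigma$ preserves each $\Sigma_i$. If $A$ is a parallel endomorphism of $\Sigma_i$ with $i\geq1$, then $A+A^*$ and $A^*A$ are multiples of the identity.
\end{lemma}

\begin{proof}
The first claim follows from $\langle R(\cdot,\cdot)\Sigma_i,\Sigma_j\rangle=0$ by pair symmetry. The Bianchi identity then gives $R(\Sigma_i,\Sigma_i)\Sigma_j=0$. This means that the curvature two-form of $\Sigma_i$ vanishes when one argument lies in $\Sigma_j$, $j\neq i$. If two distinct summands with positive indices were isomorphic as bundles with connection, their common curvature form would vanish whenever one argument lies in the hyperplane $V^\perp$. They would then be flat, contrary to the definition of $\Sigma_0$. The remaining claims follow from Schur's lemma.
\end{proof}

A \emph{screen tensor} is a section $\sigma$ of a tensor power of $\Sigma$ (possibly a function) with $\nabla_V\sigma=0$. Let $D\sigma$ be the restriction of $\nabla\sigma$ to directions in $V^\perp$. It is again a screen tensor, since $R(V,\cdot)=0$. We call $\sigma$ \emph{elementary} if it is a finite sum $\sum_ju^j\sigma_j$ with all $\sigma_j$ parallel.

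\begin{lemma}\label{le:D}
A polynomial screen tensor $\sigma$ with $D\sigma=0$ is elementary.
\end{lemma}

\begin{proof}
We have $\nabla\sigma=\theta\otimes\sigma'$, and $\nabla^k\sigma=0$ implies $\nabla^{k-1}\sigma'=0$. By induction on $k$ it suffices to show that $\sigma'$ is parallel in all directions of $V^\perp$. Locally $|\sigma|^2$ is a function of $u$. Let $c(s)$ be a short geodesic tangent to $V^\perp$, and let $U(s)$ be parallel along $c$ with $\theta(U)=1$. The value of $u$ at $\exp_{c(s)}(tU(s))$ does not depend on $s$. By \eqref{eq:Taylor}, for each small $t$ the section
\[
s\longmapsto\sum_j\frac{t^j}{j!}(\nabla^j\sigma)_{c(s)}(U,\dots,U)
\]
has constant length. In a parallel frame it is a polynomial in $s$ with values in a Euclidean space, so it is constant. Differentiating at $t=0$ shows that $\sigma'$ is parallel along $c$.
\end{proof}

We call a section \emph{rational} if it is a polynomial section divided by a non-zero real polynomial in $u$. Such sections are also stable under sums, tensor products, $\nabla$ and parallel bundle maps. When using them we shrink $M$ so that the denominators have no zeros.

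\begin{lemma}\label{le:elementary}
Every polynomial screen tensor is elementary.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{le:D} there is a polynomial screen tensor with $D\sigma\neq0$. Replacing it by a suitable $D^j\sigma$, we may assume that also $D^2\sigma=0$. Then $D\sigma$ is elementary. Let $Z$ be the polynomial section of $\Sigma$ dual to $\frac12D|\sigma|^2$. Its derivative $A=DZ$ satisfies $\langle AX,Y\rangle=\langle D_X\sigma,D_Y\sigma\rangle$, so $A$ is elementary, self-adjoint and non-zero. By Lemma \ref{le:Schur} it preserves each $\Sigma_i$, and for $i\geq1$ it acts on $\Sigma_i$ as a real polynomial in $u$.

Suppose first that $Ae\neq0$ for some parallel section $e$. Write $Ae=\sum_{j\leq d}u^je_j$, with $e_j$ parallel and $e_d\neq0$, and let $E$ represent $e_d$. The gradient of the polynomial function $\langle Z,e\rangle$ represents $Ae$, and $u$ is an affine parameter on every timelike geodesic. Lemma \ref{le:Jacobi} with $j=d$ gives $R(E,\xi)\xi=0$ for all timelike $\xi$, and hence $R(\cdot,\cdot)E=0$. Thus $\nabla E=d\beta\otimes V$ for some function $\beta$. Then $E-\beta V$ is parallel and spacelike, contrary to indecomposability.

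So we may assume that $A$ acts on $\Sigma_1$ as a non-zero polynomial $a(u)$. Let $\Pi$ denote the projection of $\Sigma$, or of $V^\perp$, onto $\Sigma_1$. Put $Y=a^{-1}\Pi Z$ and $\pi=\nabla Y\colon TM\to\Sigma_1$. Then $\pi$ is rational and $\pi=\Pi$ on $V^\perp$. The gradient of the polynomial function $\frac12|\Pi Z|^2$ represents $a^2Y$, so Lemma \ref{le:Jacobi} gives
\begin{equation}\label{eq:Y}
R(\cdot,\cdot)Y=0,\qquad R(\pi\xi,\xi)\xi=0\quad\text{for all }\xi .
\end{equation}
The expression $(\nabla_\xi\pi)\eta$ vanishes for $\eta\in V^\perp$, because $\Pi$ is parallel. By the first equation in \eqref{eq:Y} it is symmetric in $\xi,\eta$. Hence $\nabla\pi=\theta\otimes\theta\otimes\nu$ for a rational section $\nu$ of $\Sigma_1$. Choose $U$ with $\pi U=0$. For $X\in V^\perp$, the Ricci identity for $\pi$ gives
\[
\nabla_X\nu=(R(X,U)\cdot\pi)U=-\Pi R(X,U)U .
\]
Put $\xi=U+\epsilon X_1$ in \eqref{eq:Y}, where $X_1$ represents an element of $\Sigma_1$. The term of order $\epsilon$ is $R(X_1,U)U=0$. Since the Jacobi operator is self-adjoint, $\Pi R(X,U)U=0$. So $\nu$ is a screen tensor with $D\nu=0$, and by Lemma \ref{le:D} its numerator is elementary. As $\Sigma_1$ has no non-zero parallel section, $\nu=0$.

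Thus $\ker\pi$ is a proper parallel distribution. It contains $U$ and $V$, hence a timelike vector, and so it is non-degenerate. This again contradicts indecomposability.
\end{proof}

\begin{lemma}\label{le:form}
If $K$ is polynomial, then $K=(\theta\wedge e)\otimes\theta$ for an elementary section $e$ of $\Sigma$.
\end{lemma}

\begin{proof}
The restriction of $K$ to $\Sigma\times\Sigma\times\Sigma$ is a polynomial screen tensor, so it is annihilated by $D$, by Lemma \ref{le:elementary}. On the local space of $V$-orbits in a level set of $u$, the metric $g$ induces a Riemannian metric $h$. Its connection, curvature and Ricci tensor are those induced by $\nabla$, $R$ and $\rho$. So this restriction is the tensor $K$ of $h$, and it is parallel. By Lemma \ref{le:null} it vanishes.

It follows that $B(X,Y)=K(U,X,Y)$, for $X,Y\in\Sigma$, does not depend on $U$ and is a polynomial screen tensor. The cyclic identity gives $K(Y,X,U)=B(X,Y)-B(Y,X)$. If $B=0$, then $K$ vanishes whenever two arguments lie in $V^\perp$. In that case $K=(\theta\wedge e)\otimes\theta$ for a polynomial screen vector field $e$, and Lemma \ref{le:elementary} finishes the proof.

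Assume that $B\neq0$. By Lemmas \ref{le:Schur} and \ref{le:elementary}, $B$ is elementary and block diagonal. By Lemma \ref{le:flat} it vanishes on $\Sigma_0$. So we may suppose that its restriction $B_1$ to $\Sigma_1$ is non-zero. Let $\Pi$ be the projection onto $\Sigma_1$, and let $\mathbb A$ be the algebra of parallel endomorphisms of $\Sigma_1$. Its non-zero elements are invertible. We reach a contradiction in three steps.

\emph{Step 1. An extension of $\Pi$.} For $X\in\Sigma$, the quadratic form $\xi\mapsto K(\xi,X,\xi)$ vanishes on $\ker\theta$. So there is a polynomial section $\Xi$ of $\operatorname{Hom}(TM,\Sigma)$ with
\[
K(\xi,X,\xi)=\theta(\xi)\langle\Xi\xi,X\rangle .
\]
It satisfies $\nabla_V\Xi=0$, and $\langle\Xi Y,X\rangle=2B(X,Y)-B(Y,X)$ for $Y\in V^\perp$. Hence $\Xi$ induces on $\Sigma_1$ a non-zero $\mathbb A$-valued polynomial $L(u)$, and $L^*L=a(u)\Id$ for a non-zero real polynomial $a$. The rational map $\pi=a^{-1}L^*\Pi\,\Xi\colon TM\to\Sigma_1$ agrees with $\Pi$ on $V^\perp$.

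Consequently $(\nabla_\xi\pi)\eta=-\theta(\eta)\mu\xi$ for a rational map $\mu\colon TM\to\Sigma_1$, with $\mu V=0$ and $\nabla_V\mu=0$. By Lemmas \ref{le:Schur} and \ref{le:elementary}, $\mu=N(u)\Pi$ on $V^\perp$, for an $\mathbb A$-valued rational function $N$. Then $\mu-N\pi=\theta\otimes\nu$ for a rational screen vector field $\nu$ in $\Sigma_1$. By Lemma \ref{le:elementary} we have $\nu=0$, as $\Sigma_1$ has no non-zero parallel section. Thus
\begin{equation}\label{eq:pi}
(\nabla_\xi\pi)\eta=-\theta(\eta)\,N(u)\,\pi\xi .
\end{equation}

\emph{Step 2. Integration of \eqref{eq:pi}.} Let $G(u)\in\mathbb A$ be an invertible solution of $G'=GN$, and put $\Omega=G\pi$. By \eqref{eq:pi} the $\Sigma_1$-valued two-form $\theta\wedge\pi$ is parallel, and
\begin{equation}\label{eq:Omega}
\nabla\Omega=G'\,\theta\wedge\pi .
\end{equation}
We show that $G$ is a polynomial in $u$. Put $c=aG^{-1}$, so that $c\,\Omega=a\pi$ is a polynomial section. By \eqref{eq:Omega}, $\Omega\dot\gamma$ is parallel along every geodesic $\gamma$. Its initial value is arbitrary among geodesics with $\theta(\dot\gamma)=1$. So \eqref{eq:Taylor} shows, after shrinking $M$, that $c$ is a polynomial in $u$.

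Now let $b(u)\in\mathbb A$ be any function such that $b\,\Omega$ is a polynomial section. We have
\[
\nabla(b\,\Omega)=\theta\otimes b'\Omega+bG'\,\theta\wedge\pi .
\]
Restricting the first argument to $V^\perp$ shows that $bG'$ is a polynomial section of $\operatorname{End}\Sigma_1$. Hence the last term is polynomial, and so is $b'\Omega$. Apply this to $c,c',c'',\dots$. The last non-zero derivative of $c$ is an invertible constant, so $\Omega$ is polynomial. Restricting $\Omega$ to $V^\perp$, we see that $G$ is a polynomial in $u$.

By Lemma \ref{le:Schur}, $G^*G=m(u)\Id$ for a real polynomial $m$ of degree $2\deg G$. Therefore
\begin{equation}\label{eq:m}
N+N^*=\frac{m'}m\Id,\qquad \frac Nm=\frac{G^*G'}{m^2},
\end{equation}
and the rational function $N/m$ vanishes at infinity.

\emph{Step 3. The curvature of $\Sigma_1$.} Choose $U$ with $\pi U=0$. By \eqref{eq:pi}, $\Pi\nabla_\xi U=N\pi\xi$. By \eqref{eq:Omega}, $\nabla\Omega$ is parallel in the directions of $V^\perp$. So $R(Y,Z)\cdot\Omega=0$ for $Y,Z\in V^\perp$, and evaluating on $U$ gives $\Pi R(Y,Z)U=0$. Equivalently,
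\[
\langle R(U,X)Y,Z\rangle=0\qquad\text{for }X\in\Sigma_1,\ Y,Z\in\Sigma .
\]
Differentiating in a direction $X'\in V^\perp$ and using Lemma \ref{le:Schur}, we get
\begin{equation}\label{eq:dR}
\langle(\nabla_{X'}R)(U,X)Y,Z\rangle=-\langle R(N\Pi X',X)Y,Z\rangle .
\end{equation}
Take the trace over $X'$ and $Z$. For $X,Y\in\Sigma_1$ and an orthonormal basis $\{X_i\}$ of $\Sigma_1$, this gives
\begin{equation}\label{eq:B}
B_1(X,Y)=-\sum_i\langle R(NX_i,X)Y,X_i\rangle .
\end{equation}
On the other hand, for arguments in $\Sigma_1$, \eqref{eq:dR} and the second Bianchi identity give
\begin{align*}
\langle(\nabla_UR)(X,X')Y,Z\rangle&=-\langle R(NX,X')Y,Z\rangle-\langle R(X,NX')Y,Z\rangle\\
&=-\frac{m'}m\langle R(X,X')Y,Z\rangle .
\end{align*}
The last equality uses pair symmetry, \eqref{eq:m}, and the fact that $N$ commutes with $R(Y,Z)$ on $\Sigma_1$. So the restriction of $mR$ to $\Sigma_1$ is parallel along any integral curve of $U$.

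Parametrize such a curve by $u$ and use a parallel frame. By \eqref{eq:B}, $B_1$ is then a fixed linear function of $N/m$, hence a rational function of $u$ which vanishes at infinity. It is also a non-zero polynomial in $u$, because $B_1$ is elementary. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We begin with a computation. Let $g_0$ be a metric for which $V=\grad u$ is parallel and null, and let $V\psi=0$. By the Koszul formula, the connection and the Ricci tensor of $g=g_0+\psi\,du^2$ are
\begin{equation}\label{eq:change}
\begin{gathered}
\nabla_\xi\eta=\nabla^0_\xi\eta+\tfrac12\bigl(d\psi(\xi)\theta(\eta)+d\psi(\eta)\theta(\xi)\bigr)V-\tfrac12\theta(\xi)\theta(\eta)\grad\psi,\\
\rho=\rho_0-\tfrac12(\Delta\psi)\,du^2,
\end{gathered}
\end{equation}
where $\grad$ and $\Delta=\dv\grad$ refer to $g_0$. Apply this first to the product $\bar g+\sum dx_a^2$. We see that, for every metric of the form \eqref{eq:g0}, $V$ is parallel and the fields $\partial_{x_a}=\grad x_a$ represent parallel sections of $\Sigma$. By Lemma \ref{le:flat} they lie in $\ker\rho_0$.

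Now let $g_0$ be any metric of the form \eqref{eq:g0}, and take $\psi=\sum p_a(u)x_a^3$. Then $\grad\psi\in\ker\rho_0$, so $\nabla\rho_0=\nabla^0\rho_0$. Also $\Delta\psi=6\sum p_a(u)x_a$. Hence the tensors $K$ of $g$ and $K_0$ of $g_0$ satisfy
\begin{equation}\label{eq:KK0}
K=K_0+3\sum_ap_a(u)\,(du\wedge dx_a)\otimes du .
\end{equation}
If $K_0=0$, then $K$ is trace-free, so $\tau$ is constant and \eqref{eq:Cotton} holds. The tensors $(du\wedge dx_a)\otimes du$ are parallel, so $\nabla^kC=0$ and $C\not\equiv0$. This proves sufficiency.

Conversely, suppose that $\nabla^kC=0$ and $C\not\equiv0$. Passing to the universal cover, we may assume that $M$ is simply connected. By Lemma \ref{le:null}, $g$ is Lorentzian. Choose a connected open set whose holonomy algebra has the least possible dimension. By the local de Rham--Wu decomposition it contains an open set $M'$ which is a product of totally indecomposable manifolds. Since $C$ is polynomial, $C\not\equiv0$ on $M'$.

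If there is only one factor, Lemma \ref{le:vector} provides a parallel null vector field, and $K$ is polynomial by (b). If there are several, $K$ is polynomial by (a) and is the sum of the tensors $K$ of the factors. Those of the Riemannian factors vanish by Lemma \ref{le:null}, so Lemma \ref{le:vector} applies to the remaining factor. In either case Lemma \ref{le:form} gives $K=(\theta\wedge e)\otimes\theta$ on $M'$. This tensor is trace-free, so on $M'$
\begin{equation}\label{eq:global}
C=(\theta\wedge e)\otimes\theta,\qquad e=\sum_{j=0}^du^je_j,\qquad \nabla e_j=0,\quad e_d\neq0 .
\end{equation}

We extend \eqref{eq:global} to $M$. On $M'$ we have
\begin{equation}\label{eq:top}
\nabla^dC=d!\;\theta^{\otimes d}\otimes(\theta\wedge e_d)\otimes\theta ,
\end{equation}
so $d<k$. The polynomial tensor $\nabla^{d+1}C$ vanishes on $M'$, hence on $M$. Thus the holonomy group of $M$ at a point of $M'$ preserves \eqref{eq:top}. Each of its elements therefore sends $\theta$ to a multiple $\lambda\theta$, and $e_d$ to $\lambda^{-d-2}e_d$. It acts isometrically on $\Sigma$, so $|\lambda|=1$, and $\lambda=1$ since the group is connected. Hence $V$, $u$ and $e_d$ extend to $M$. Repeating the argument with the polynomial tensor $C-u^d(\theta\wedge e_d)\otimes\theta$, and so on, we find that all $e_j$ extend and that \eqref{eq:global} holds on $M$. Taking $\eta=V$ in \eqref{eq:CK} gives $d\tau=0$, so $K=C$ on $M$.

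Let $\epsilon_1,\dots,\epsilon_r$ be an orthonormal basis of the span of $e_0,\dots,e_d$. Then $e=3\sum p_a(u)\epsilon_a$, with linearly independent polynomials $p_a$ of degree less than $k$. Fix any point $o\in M$. The forms $\theta\wedge\epsilon_a$ are parallel, hence closed. By the Poincar\'e lemma with parameter $u$, near $o$ there are functions $x_a$ with $x_a(o)=0$ and $\theta\wedge\epsilon_a=du\wedge dx_a$. The field $E_a=\grad x_a$ represents $\epsilon_a$. So the Hessian of $x_a$ has the form $\alpha_a\otimes\theta$, and by symmetry it is a multiple of $du^2$. It follows that $V,E_1,\dots,E_r$ commute and that each $\mathcal L_{E_a}g$ is a multiple of $du^2$.

Let $\bar M=\{x_1=\dots=x_r=0\}$, with the induced Lorentzian metric $\bar g$. The field $V$ is tangent to $\bar M$, where it is the parallel gradient of $u$. The flows of the $E_a$ preserve $u$ and $V$, and identify a neighborhood of $o$ with an open subset of $\bar M\times\R^r$. There
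\[
g=\bar g+dx_1^2+\dots+dx_r^2+F\,du^2
\]
for some function $F$, and $VF=0$ because $V$ is a Killing field. Put $f=F-\sum p_a(u)x_a^3$. Then $g$ has the form \eqref{eq:main}--\eqref{eq:g0}. Comparing \eqref{eq:KK0} with \eqref{eq:global} gives $K_0=0$, so $g_0$ has harmonic curvature.
\end{proof}

\begin{remark}\label{re:low}\rm
Let $n\leq4$. Then $\Sigma$ has rank at most two and a non-zero parallel section, so it is flat. The last part of the proof can be carried out with a full parallel frame of $\Sigma$, if we allow linearly dependent $p_a$. The surface $\bar M$ is then flat, and $\bar g=2\,du\,dv$. By \eqref{eq:change}, $g_0$ has harmonic curvature if and only if $\sum_a\partial_{x_a}^2f$ depends only on $u$.

So for $n=3$, after absorbing a function of $u$ into $v$, the solutions of $\nabla^kC=0$ with $C\not\equiv0$ are locally
\[
2\,du\,dv+dx^2+\bigl(p(u)x^3+\mathfrak b(u)x^2+\mathfrak a(u)x\bigr)du^2 ,
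\]
where $p\neq0$ is a polynomial of degree less than $k$ and $\mathfrak a,\mathfrak b$ are arbitrary smooth functions. For $k=1$ the coordinate changes of \cite{CGSV} reduce this to \eqref{eq:old}. For $n=4$ the Lorentzian solutions are locally
\[
2\,du\,dv+dx_1^2+dx_2^2+\bigl(p_1(u)x_1^3+p_2(u)x_2^3+\mathfrak b(u)x_1^2+H(u,x_1,x_2)\bigr)du^2 ,
\]
where $p_1,p_2$ are polynomials of degree less than $k$, not both zero, and $H$ is harmonic in $(x_1,x_2)$.
\end{remark}

\begin{remark}\label{re:high}\rm
The product of a metric \eqref{eq:main} with any Riemannian manifold with harmonic curvature is again of the form \eqref{eq:main}. An explicit list in all dimensions would therefore contain a list of all Riemannian Einstein metrics. Curved wave fronts can also be coupled to the wave profile. Let $h$ be a Riemannian Einstein metric with Ricci tensor $\lambda h$, and let $\psi(u,\cdot)$ be a smooth family of solutions of $\Delta_h\psi+\lambda\psi=0$. By \eqref{eq:change}, the metric $\bar g=2\,du\,dv+h+\psi\,du^2$ has
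\[
K=\tfrac12\bigl(du\wedge d(\Delta_h\psi+\lambda\psi)\bigr)\otimes du=0 .
\]
Thus $\bar g+dx^2+x^3du^2$ has non-zero parallel Cotton tensor. In particular, for $n\geq5$ the solutions need not be pp-waves and may have any constant scalar curvature.
\end{remark}

\begin{remark}\label{re:Walker}\rm
By Lemma \ref{le:null}, a simply connected manifold of any dimension and signature with $\nabla^kC=0$ and $C\not\equiv0$ has a non-zero parallel totally null distribution, that is, it is a Walker manifold. The case $n=3$, $k=1$ is \cite[Lemma 3]{CGSV}.
\end{remark}

\section{Compact manifolds}\label{se:compact}

In this section we prove Theorem \ref{th:compact}. Compact manifolds have no boundary.

\subsection*{Lorentzian signature}
Terek's argument \cite{Terek} in dimension three writes $\rho$ as a function times $\theta\otimes\theta$, and observes that $C$ vanishes at a critical point of that function. For $n\geq5$ the Ricci tensor need not have this form. We integrate the identity of Lemma \ref{le:flat} instead. The term $\omega(\nabla_VU)$ is controlled by a growth estimate for the flow $\Phi_t$ of $V$ (see \cite{MZ} for the dynamics of this flow).

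Let $M$ be compact and Lorentzian, with a parallel null vector field $V\neq0$. Choose a global null vector field $U$ with $\theta(U)=1$. Each $\Phi_t$ is an isometry, and $d\Phi_t$ is parallel transport along the orbits. For $z\in M$, let $w(z,t)\in\Sigma_z$ be the class of $d\Phi_{-t}(U_{\Phi_t(z)})-U_z$.

\begin{lemma}\label{le:growth}
There is a constant $\kappa>0$ such that $|w(z,t)|^2\leq4\kappa t$ for all $z\in M$ and $t>0$.
\end{lemma}

\begin{proof}
The distribution $\mathcal H=\{U,V\}^\perp$ is isometric to $\Sigma$. Choose $\kappa$ such that the class of $\nabla_XU$ in $\Sigma$ has length at most $\kappa$ for all unit vectors $X\in\mathcal H$. Fix $z$, a number $t_0>0$ and a unit vector $X\in\mathcal H_z$. There is a curve $c$ tangent to $\mathcal H$, with $\dot c(0)=X$, whose velocity is parallel as a section of $\Sigma$. It is defined on all of $\R$, being the projection of an integral curve of a vector field on the compact unit sphere bundle of $\mathcal H$. Consider the equation
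\[
t'(s)=-\langle\dot c(s),w(c(s),t(s))\rangle,\qquad t(0)=t_0 .
\]
Since $\partial_tw$ is the class of $d\Phi_{-t}(\nabla_VU)$, we have $|w(\cdot,t)|=O(|t|)$ uniformly. So the solution exists for all $s\in\R$. It is positive, because the zero function solves the same differential equation.

The equation says that the curve $\tilde c(s)=\Phi_{t(s)}(c(s))$, whose velocity is the unit vector $d\Phi_t\dot c+t'V$, is tangent to $\mathcal H$. The covariant derivative of $w(c(s),t(s))$ along $c$ is the class of $d\Phi_{-t}(\nabla_{\dot{\tilde c}}U)-\nabla_{\dot c}U$. Hence $|t''|\leq2\kappa$, and
\[
0<t(s)\leq t_0+t'(0)s+\kappa s^2\qquad\text{for all }s\in\R .
\]
Therefore $\langle X,w(z,t_0)\rangle^2=t'(0)^2\leq4\kappa t_0$. Since $X$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact}(i)]
Suppose that $C\not\equiv0$. Then \eqref{eq:global} holds on the universal cover, and $K=C$. Deck transformations preserve the tensor \eqref{eq:top}, so, as before, they send $\theta$ to $\pm\theta$. After passing to a cover of degree at most two, $V$ and $\theta$ are defined on the compact manifold $M$. So are $e$ and the sections $e^{(j)}$ given by $\nabla^je=\theta^{\otimes j}\otimes e^{(j)}$.

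If $d\geq1$, the function $\langle e^{(d-1)},e^{(d)}\rangle$ has the nowhere vanishing differential $|e^{(d)}|^2\theta$, which is impossible. Hence $e$ is parallel and non-zero. Let $E$ be its representative in $\mathcal H$. Lemma \ref{le:flat} gives
\[
|e|^2=K(U,E,U)=\dv\omega+\omega(\nabla_VU).
\]
The form $\omega$ induces a section of $\Sigma^*$ which, by the same lemma, is parallel along the orbits of $V$. Thus
\[
\int_0^t\omega(\nabla_VU)(\Phi_s(z))\,ds=\omega(w(z,t)).
\]
The flow preserves the volume density of $g$. Integrating over $M$ and using Lemma~\ref{le:growth}, we obtain
\[
t\,|e|^2\operatorname{vol}(M)=\int_M\omega(w(\cdot,t))=O(\sqrt t\,)\qquad\text{as }t\to\infty .
\]
This contradicts $e\neq0$.
\end{proof}

\subsection*{Higher index}
The examples are quotients of the product of two three-dimensional Heisenberg groups.

\begin{proof}[Proof of Theorem \ref{th:compact}(ii)]
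In suitable global coordinates this group has the left-invariant coframe
\[
\vartheta^i=dy_i\quad(i=1,2,4,5),\qquad\vartheta^3=dy_3+y_2\,dy_1,\qquad\vartheta^6=dy_6+y_4\,dy_5 .
\]
For $\varepsilon=\pm1$ consider the left-invariant metric
\[
g=2\,\vartheta^1\vartheta^3+2\,\vartheta^2\vartheta^4+\varepsilon(\vartheta^5)^2+(\vartheta^6)^2 .
\]
Its signature is $(2,4)$ for $\varepsilon=1$ and $(3,3)$ for $\varepsilon=-1$. We have $\grad y_1=\partial_{y_3}$ and $\grad y_4=\partial_{y_2}$. The Lie derivatives of $g$ along these fields are $0$ and $2(\vartheta^1)^2$, so
\[
\nabla\vartheta^1=0,\qquad\nabla\vartheta^4=\vartheta^1\otimes\vartheta^1 .
\]

On a nilpotent Lie group, with a left-invariant orthonormal frame $\{X_i\}$ and $\epsilon_i=\langle X_i,X_i\rangle$, the Ricci tensor is given by
\[
\rho(\xi,\xi)=-\frac12\sum_i\epsilon_i\langle[\xi,X_i],[\xi,X_i]\rangle+\frac14\sum_{i,j}\epsilon_i\epsilon_j\langle[X_i,X_j],\xi\rangle^2
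\]
(see \cite[7.38]{Besse}; the computation does not depend on the signature). The second sum vanishes here, because $d\vartheta^3=\vartheta^2\wedge\vartheta^1$ and $d\vartheta^6=\vartheta^4\wedge\vartheta^5$ are null and mutually orthogonal. The first sum is the squared norm of the one-form $d\vartheta^6(\xi,\cdot)$, which is $\varepsilon\,\vartheta^4(\xi)^2$. Hence
\[
\rho=-\frac\varepsilon2\,\vartheta^4\otimes\vartheta^4,\qquad\tau=0,\qquad C=-\frac\varepsilon2\,(\vartheta^1\wedge\vartheta^4)\otimes\vartheta^1 .
\]
Both $\vartheta^1$ and $\vartheta^1\wedge\vartheta^4$ are parallel, so $\nabla C=0$ and $C\neq0$.

The metric descends to the compact quotient by a product of lattices. Since $\tau=0$, the formula for $C$ persists in products with flat tori of any signature. These products, together with a change of sign of the metric, give every signature $(p,q)$ with $p,q\geq2$ and $p+q\geq6$.
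\end{proof}

\end{document}
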